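\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\CRN}{CR}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\conv}{conv}
\newcommand{\rcrn}{\overline{\operatorname{cr}}}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}

\title{Rectilinear crossing numbers of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G=K_{n_1,\dots,n_r}$ with $n_1\ge\dots\ge n_r$, and put $t_k=\sum_{i>k}n_i$. If all parts are even, we prove that the rectilinear crossing number of $G$ exceeds Harborth's upper bound for the crossing number by an amount between $10^{-13}\,t_1t_2t_3^2$ and $2\,t_1t_2t_3^2$. Thus a straight-line drawing attains Harborth's bound exactly when $r\le3$. For $N$ vertices and $s$ odd parts, the estimates hold with an error $O(sN^2)$.

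For $r=3$ this raises the constant $0.973$ of Gethner, Hogben, Lidick\'y, Pfender, Ruiz and Young to $1$. For every $r\ge4$ it shows that the rectilinear crossing number of a large balanced complete $r$-partite graph exceeds its crossing number by a constant factor. The case $r=4$ proves a conjecture of Fabila-Monroy, Paul, Viafara-Chanchi and Weinberger.
\end{abstract}

\section{Introduction}

We study how many crossings are forced in a straight-line drawing of a complete multipartite graph, and when straight edges cost more than curved ones. This section reviews earlier work, states the theorems, and closes with a conjecture.

Write $\crn(D)$ for the number of crossings in a drawing $D$. The \emph{crossing number} $\crn(G)$ is the minimum of $\crn(D)$ over all plane drawings of $G$. The \emph{rectilinear crossing number} $\rcrn(G)$ is the minimum over drawings whose edges are segments. In such a drawing we may assume that the vertices are in general position.

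The crossing numbers of $K_{m,n}$ and $K_n$ were recently determined by OpenAI \cite{OAIb,OAIc}. The optimal drawing of $K_{m,n}$ due to Zarankiewicz is rectilinear, so $\rcrn(K_{m,n})=\crn(K_{m,n})$. In contrast, $\rcrn(K_n)$ exceeds $\crn(K_n)$ by a constant factor for large $n$ \cite{LVWW}. Complete multipartite graphs lie between these two cases. Harborth \cite{Har} gave an upper bound for their crossing numbers and conjectured that it is sharp. For three parts his bound is
\[
A(n_1,n_2,n_3)=\sum_{i=1}^3\Big(z(n_j)z(n_k)+z(n_i)\Big\lfloor\frac{n_jn_k}2\Big\rfloor\Big),\qquad z(n)=\Big\lfloor\frac n2\Big\rfloor\Big\lfloor\frac{n-1}2\Big\rfloor,
\]
where $\{i,j,k\}=\{1,2,3\}$. Gethner et al.\ \cite{G} attained $A$ with a rectilinear drawing and conjectured that $\rcrn(K_{n_1,n_2,n_3})=A(n_1,n_2,n_3)$. Using flag algebras, they proved $\rcrn(K_{n,n,n})\ge0.973A(n,n,n)$ for large $n$. Fabila-Monroy et al.\ \cite{FPVW} checked by computer that $\rcrn(K_{2,2,2,2})=8$, whereas $\crn(K_{2,2,2,2})\le 6$. They conjectured that $\crn<\rcrn$ for every sufficiently large complete $4$-partite graph whose parts differ in size by at most one.

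Throughout, $G=K_{n_1,\dots,n_r}$ with $r\ge2$ and $n_1\ge\dots\ge n_r\ge1$. It has parts $V_1,\dots,V_r$, vertex set $V$ of size $N$, and edge set $E$. Exactly $s$ parts have odd size. Define
\[
B=\frac{|E|^2}{16}-\frac14\sum_{v\in V}\binom{\deg v}2,\qquad t_k=\sum_{i>k}n_i,\qquad \Psi=t_1t_2t_3^2 .
\]
When $s=0$, the number $B$ is Harborth's bound. Note that $\Psi=0$ if and only if $r\le3$. The following two theorems are proved in Section~\ref{smain}.

\begin{thm}\label{upper}
$\crn(G)\le B+sN^2/16$ and $\rcrn(G)\le B+2\Psi+sN^2/16$.
\end{thm}

\begin{thm}\label{lower}
$\rcrn(G)\ge B+10^{-13}\Psi-sN/8$.
\end{thm}

The first inequality of Theorem~\ref{upper} is a convenient form of Harborth's bound. The main result is Theorem~\ref{lower}, and the second inequality of Theorem~\ref{upper} shows that $\Psi$ is the right order of magnitude for all part sizes.

\begin{cor}\label{cor}
\begin{enumerate}
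\item If all parts are even, then $10^{-13}\Psi\le\rcrn(G)-B\le2\Psi$. In particular, $\rcrn(G)=B$ if $r\le3$, and $\rcrn(G)>B\ge\crn(G)$ if $r\ge4$.
\item $\rcrn(K_{n_1,n_2,n_3})=A(n_1,n_2,n_3)-O(N^2)$, and the error vanishes if all three parts are even.
\item For all part sizes, $\rcrn(G)-\crn(G)\ge10^{-13}\Psi-sN^2$.
\end{enumerate}
\end{cor}

For four nearly equal parts $\Psi$ has order $N^4$, so the last statement proves the conjecture of \cite{FPVW}.

Let $\bigvee^r\overline{K_n}$ denote the complete $r$-partite graph with parts of size $n$, and let $\CRN$ denote the maximum number of crossings in a good drawing. In \cite{G} it is shown that the upper limit of $\crn/\CRN$ for these graphs is at most $\zeta(r)=\frac{3(r^2-r)}{8(r^2+r-3)}$. In Section~\ref{sbal} we decide when rectilinear drawings reach this value.

\begin{thm}\label{balanced}
The limit of $\rcrn(\bigvee^r\overline{K_n})/\CRN(\bigvee^r\overline{K_n})$ as $n\to\infty$ exists. It equals $\zeta(r)$ for $r=2,3$, and it is at least $(1+10^{-13})\zeta(r)$ for every $r\ge4$.
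\end{thm}

\begin{rem}
The proof of Theorem~\ref{lower} starts from a multipartite version of the $k$-edge formula of \cite{AF05,LVWW}. The terms of this formula have both signs. One group of terms is estimated by deleting hull vertices one at a time, in the spirit of the shelling arguments of \cite{shell}. The other group is shown to be almost nonnegative by a dimension count on an algebraic surface. The idea of bounding crossings by the dimensions of spaces of polynomials comes from \cite{OAIb,OAIc}, although no result of those papers is used.
\end{rem}

We have not optimized the constant $10^{-13}$, and we do not determine the limit in Theorem~\ref{balanced} for any $r\ge4$. We prove no lower bound for $\crn(G)$, and we do not remove the error terms caused by odd parts. Some such term is needed in Corollary~\ref{cor}(3), as $K_4$ shows, but we expect only few exceptions.

\begin{conj}
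There is a constant $t$ such that $\rcrn(G)>\crn(G)$ whenever $t_3\ge t$.
\end{conj}

\section{Proofs of Theorems \ref{upper} and \ref{lower}}\label{smain}

We begin with two drawings of $G$, one spherical and one rectilinear. Suppose first that all parts are even, and split each part into pairs of \emph{twins}. Two twin pairs from different parts span a $4$-cycle, which we call a \emph{quadrilateral}. Following Mohar \cite{Mohar}, put twins at antipodal points of the sphere, otherwise generically, and draw the edges as geodesics. Each quadrilateral becomes a great circle. Hence two quadrilaterals cross twice if they are vertex-disjoint, and do not cross otherwise.

For the rectilinear drawing let $J=V_4\cup\dots\cup V_r$, and call $V_1,V_2,V_3,J$ the four \emph{classes}. Some classes may be empty.

\begin{defn}\label{drawing}
Let $\rho=e^{2\pi i/3}$.
\begin{enumerate}
\item Take the base points $f_j=10\rho^{j-1}$ and $g_j=-\rho^{j-1}$ for $j=1,2,3$, and $f_4=2\rho$, $g_4=2\rho^2$.
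\item Through each base point choose a line that separates $f_j$ from $g_j$ for the three other indices $j$. At $f_1$ and $g_1$ use the real axis. Elsewhere a slight rotation of the line to the origin works.
\item On these lines form tiny clusters at the base points. Each twin pair of class $j$ has one member near $f_j$ and one near $g_j$.
\item Place the twins $p_k,p_k'$ of $J$ so that $g_1$ lies on the segment $p_kp_k'$, with $p_1,p_2,\dots$ near $f_4$ and numbered from right to left. Make the cluster at $g_1$ much smaller than the distances between the $p_k$. Finally, perturb to general position.
\end{enumerate}
\end{defn}

For $r=3$ this is essentially the alternating $3$-line drawing of \cite{G}.

\begin{proof}[Proof of Theorem \ref{upper}]
Add a vertex to each odd part and take either drawing. Then, independently in each enlarged part, delete a random member of one fixed twin pair. Two disjoint quadrilaterals contain $16$ pairs of edges, all equally likely to survive. So on the sphere the expected number $U$ of crossings is one eighth of the number of pairs of disjoint edges of $G$ with no twins among their ends:
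\[
8U=\binom{|E|}2-\sum_v\binom{\deg v}2-\sum_i2\Big\lfloor\frac{n_i}2\Big\rfloor\binom{N-n_i}2+2\sum_{i<j}\Big\lfloor\frac{n_i}2\Big\rfloor\Big\lfloor\frac{n_j}2\Big\rfloor .
\]
Thus $U\le B+sN^2/16$, with $U=B$ when $s=0$.

Call a pair of edges \emph{exceptional} if one lies inside $J$ and the other misses $V_1$, or if one joins $V_2$ to $J$ and the other joins $V_3$ to $J$. The graph $G$ has at most $\frac12t_3^2t_1t_2+n_2n_3t_3^2\le2\Psi$ exceptional pairs. It remains to check two facts about Definition~\ref{drawing}, before the deletions: every other crossing involves four distinct twin pairs, and any four twin pairs carry no more of these crossings than they do on the sphere.

Consider first edges between different classes. The base drawing of $K_{2,2,2,2}$ has eight crossings. Six are $f_4g_2\times g_1g_3$, $f_4f_1\times f_2g_3$, $f_4f_3\times f_2g_1$ and their mirror images, and these involve all four classes. The other two, $f_4f_3\times g_4f_2$ and $f_4g_2\times g_4g_3$, give only exceptional crossings. Two edges leaving a common cluster can cross only if their far ends lie on the same side of the line of that cluster. In that case exactly one of the two ways to match the ends gives a crossing. So four twin pairs distributed over the classes as $(2,2)$, $(2,1,1)$ or $(1,1,1,1)$ carry at most $4$, $4$ or $6$ unexceptional crossings of such edges, and these are the numbers on the sphere. No unexceptional crossing has twins among its ends.

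Now take a quadrilateral $p_kp_lp_k'p_l'$ with $k<l$, and twins $u,u'\in V_1$ with $u'$ near $g_1$. The edge $p_kp_l'$ passes to the right of $u'$. It crosses the edges from $u'$ to the clusters at $g_2,g_3$, to $p_h$ for $h<k$, and to $p_h'$ for $h>l$. The edge $p_lp_k'$ passes to the left, and crosses the edges from $u'$ to the twins of all these vertices. For $k<h<l$, the edge $p_kp_l$ crosses exactly one of $p_hu,p_hu'$, and likewise for $p_k'p_l'$. There are no other crossings with edges at $u$ or $u'$. So the count again agrees with the sphere.
\end{proof}

We turn to the lower bound. Fix a rectilinear drawing $D$. The \emph{color} $c(v)$ of a vertex is the index of its part. Let $e_v\in\mathbb R^r$ be the unit vector with index $c(v)$, and put $\chi(H)=\sum_{v\in H}e_v$ and $a=\frac12\chi(V)$. For $\xi\in\mathbb R^r$ and a set $I$ of colors define
\[
X(\xi)=\sum_i\xi_i,\qquad q(\xi)=\sum_{i<j}\xi_i\xi_j,\qquad y_v(\xi)=X(\xi)-\xi_{c(v)},\qquad \xi[I]=\sum_{k\notin I}\xi_k .
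\]
Then $2q=X^2-|\xi|^2$ and $q(a)=|E|/4$. Let $\C=\{\xi:X(\xi)>|\xi|\}$. This convex cone is disjoint from $-\C$ and is preserved by adding nonnegative vectors. On it $q$ and all $y_v$ are positive. If $I=\{c(b),c(d)\}$ has two elements, then on $\C$
\begin{equation}\label{yy}
y_by_d=q+\tfrac12\Big(\xi[I]^2+\sum_{k\notin I}\xi_k^2\Big),\qquad y_b+y_d\ge(2-\sqrt2)|\xi| .
\end{equation}

An \emph{arc} is an ordered pair $(b,d)$ of distinct vertices, adjacent or not. If $H$ is the set of vertices strictly on its left, put
\[
\xi(b,d)=\chi(H)+\tfrac12(e_b+e_d)-a=-\xi(d,b),\qquad S(D)=\sum_{\{b,d\}}(y_by_d)\big(\xi(b,d)\big).
\]

\begin{lem}\label{identity}
$\crn(D)-B=S(D)-q(a)^2$.
\end{lem}

\begin{proof}
Give a vertex the sign $+1$ or $-1$ according to its side of the line $bd$. Then $4y_by_d$ is the sum, over all neighbors $b'\ne d$ of $b$ and $d'\ne b$ of $d$, of the product of the signs of $b'$ and $d'$. The terms with $b'=d'$ contribute $\sum_v\binom{\deg v}2$ to $4S(D)$. Each pair of disjoint edges contributes four terms, one for each line through an end of both edges. These add up to $4$ if the edges cross and to $0$ otherwise.
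\end{proof}

The next lemma uses the duplication construction of \cite{AF07,FPVW}.

\begin{lem}\label{blowup}
For every $k$ there is a rectilinear drawing $D_k$ of $K_{kn_1,\dots,kn_r}$ with $S(D_k)\le k^4(S(D)+sN/8)$.
\end{lem}

\begin{proof}
Replace each vertex $v$ by $k$ points very close to $v$, almost on a line that splits the neighbors of $v$ as evenly as possible. Let $b',d'$ lie in the clusters of $b\ne d$. Then $y_{b'}$ is $ky_b$ plus a term that depends only on $d'$ and averages to zero, and symmetrically for $y_{d'}$. So these two clusters contribute $k^4y_by_d$. The pairs inside the cluster of $v$ contribute $0$ if $\deg v$ is even, and $\binom k2k^2/4$ if it is odd. At most $sN$ degrees are odd.
\end{proof}

Both $q(a)^2$ and $\Psi$ are homogeneous of degree four. By the two lemmas, Theorem~\ref{lower} follows from
\begin{equation}\label{goal}
S(D)\ge q(a)^2+10^{-13}\Psi-o(N^4),
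\end{equation}
where $N\to\infty$ with $r$ and the ratios $n_i/N$ fixed. We work in this limit from now on, and implied constants may depend on the fixed data.

The following proposition allows us to discard all terms of $S(D)$ that may be negative. It is proved in Appendix~\ref{app}.

\begin{prop}\label{cone}
$\displaystyle S(D)\ge\sum_{(b,d):\ \xi(b,d)\in\C}(y_by_d)\big(\xi(b,d)\big)-O(N^{7/2})$.
\end{prop}

Assume that no line through two vertices is vertical, and order the vertices by abscissa. Let $\tau=\{v,b,d\}$ be a triple with first vertex $v$. Let $H_\tau$ consist of the vertices after $v$ that lie strictly on the same side of the line $bd$ as $v$, and put
\[
\xi_\tau=\chi(H_\tau)+\tfrac12\chi(\tau)-a .
\]

\begin{defn}
Let $(b,d)$ be an arc, with $\{b,d\}=\{u,w\}$ and $u<w$. Its \emph{walk} starts at $\xi(b,d)$ and has three phases.
\begin{enumerate}
\item For each $z<u$ on the left of $(b,d)$, in increasing order, subtract $e_z$. Call the point reached $\xi^\circ(b,d)$.
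\item Turn the line through an angle $\pi$ about $w$, so that $u$ moves into the half-plane that began as the left side of $(b,d)$. When the line passes a vertex $z>u$, subtract $e_z$ if $z$ is on the left of $(b,d)$, and add it otherwise. This phase ends at $\xi^\circ(d,b)$.
\item For each $z<u$ on the right of $(b,d)$, in decreasing order, add $e_z$. The walk ends at $\xi(d,b)$.
\end{enumerate}
\end{defn}

The walk of $(d,b)$ is the reverse walk. Each third vertex $z$ gives one step, which is \emph{downward} if $z$ is on the left of the arc and \emph{upward} otherwise. The midpoint of this step is $\xi_\tau$ for $\tau=\{b,d,z\}$. We identify the step with $\tau$, say that its color is $c(z)$, and evaluate functions at its midpoint. The step changes $q$ by exactly $\pm y_z$.

Put $\Lambda=N^{3/2}$. A triple is \emph{heavy} if $\xi_\tau\in\C$ and $q\ge\Lambda$, and \emph{marginal} if in addition $q\le4\Lambda$. The \emph{run} of an arc is the longest initial sequence of heavy steps of its walk. If it is nonempty, then $\xi(b,d)\in\C$; the reverse arc then has an empty run, and the run stops before the third phase.

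Orient the sides of a heavy triple $\tau$ counterclockwise. We call $\tau$ \emph{regular} for a side if it belongs to the run of that arc, and \emph{good} if it is regular for all three sides. The first phase is monotone, so $\tau$ is always regular for the side opposite its first vertex. Since at most one arc on each pair has a nonempty run,
\begin{equation}\label{cyclic}
\text{if $\{u,z,w\}$ is good, then no vertex forms good triples with two of its sides.}
\end{equation}
Indeed, if such a vertex $p$ existed for the consecutive arcs $(u,z)$ and $(z,w)$, then both $(z,p)$ and $(p,z)$ would have nonempty runs.

The \emph{cost} $\sigma_\tau$ of a heavy triple $\tau=\{b,d,z\}$ is the sum of the following terms:
\begin{itemize}
\item $y_by_dy_z/\Lambda$, if $\tau$ is marginal;
\item for each side that is an edge of $G$ and for which $\tau$ is not regular, the value of $y$ for the opposite vertex.
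\end{itemize}
Other triples have cost $0$. Let $\sigma(b,d)$ be the total cost of the triples containing $b$ and $d$.

\begin{lem}\label{shelling}
$S(D)\ge q(a)^2+\frac15\sum_\tau\sigma_\tau-O(N^{7/2})$.
\end{lem}

\begin{proof}
On $\C$ put $q_+=q$ and $\psi=\min(1,q/5\Lambda)$, and let both vanish elsewhere. The function $\psi$ is nondecreasing in each coordinate and changes by $O(N/\Lambda)$ in one step. Write $A_{uw}=1$ if $uw\in E$, and $A_{uw}=0$ otherwise. By Proposition~\ref{cone}, it suffices to bound from below the sum of $\psi y_by_d$ over all arcs.

In the first phase of an arc $(b,d)$, the step of $v$ lowers $\psi y_by_d$ by
\[
\psi\,(A_{vb}y_d+A_{vd}y_b)+y_by_d\,\Delta\psi+O(N^2/\Lambda).
\]
Here $\Delta\psi\ge0$ is the drop in $\psi$, and it equals $y_v/5\Lambda$ for a marginal step. If $\Delta\psi\neq0$, then $y_b,y_d\ge-1$, so the second term is never below $-O(N^2/\Lambda)$. Each triple occurs in the first phase of exactly one arc. Summing, and allowing an error $O(N^{7/2})$, we get the lower bound
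\begin{equation}\label{three}
\sum_{(b,d)}(\psi y_by_d)\big(\xi^\circ(b,d)\big)+\sum_{u<w}A_{uw}\sum_{z>u,\,z\ne w}(\psi y_z)(\xi_{\{u,w,z\}})+\frac15\sum_{\{b,d,z\}\text{ marginal}}\frac{y_by_dy_z}\Lambda .
\end{equation}

The inner sum ranges over the second phase for the pair $\{u,w\}$, and its terms are nonnegative. At most one of $\xi^\circ(u,w)$ and $\xi^\circ(w,u)$ lies in $\C$. Starting from that point, the downward steps taken before $q$ first falls below $5\Lambda$ are regular and have $\psi=1$. So the regular steps contribute at least $q_+(\xi^\circ(u,w))+q_+(\xi^\circ(w,u))-O(\Lambda)$. Each other heavy step contributes at least $y_z/5$. Hence \eqref{three} is at least
\[
\sum_{(b,d)}\big(\psi y_by_d+A_{bd}\,q_+\big)\big(\xi^\circ(b,d)\big)+\frac15\sum_\tau\sigma_\tau-O(N^{7/2}).
\]

Fix $u$ and list the arcs $(u,w)$ with $w>u$ by slope. The points $\xi^\circ(u,w)$ are the midpoints of the steps of a decreasing walk from $\beta_u=\chi(\{z:z>u\})+\frac12e_u-a$ to $\frac12e_u-a\notin\C$. The step of $w$ lowers $qy_u$ by exactly $y_uy_w+A_{uw}q$. So these arcs contribute at least $(q_+y_u)(\beta_u)-O(\Lambda N)$, and so do their reverses. Finally, the $\beta_u$ are the midpoints of the steps of a decreasing walk from $a$ to $-a$, and the step of $u$ lowers $q^2$ by $2qy_u$. Therefore $2\sum_u(q_+y_u)(\beta_u)=q(a)^2+O(N^2)$.
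\end{proof}

This proves \eqref{goal} for $r\le3$. Assume from now on that $r\ge4$. We must show that the total cost is at least a constant multiple of $\Psi$.

Give color $i$, and each vertex of that color, the \emph{weight} $\omega=1/t_{\min(i,4)-1}$, where $t_0=N$. For a set $I$ of at most three colors, let $t(I)=\sum_{k\notin I}n_k$. If $k$ is the least color outside $I$, then $t_{k-1}\le t(I)+3n_k\le4t(I)$. Hence
\begin{equation}\label{weight}
\text{every color outside $I$ has weight at least $1/(4t(I))$.}
\end{equation}
For a pair of vertices let $\mu(b,d)=\min_kt(\{c(b),c(d),k\})$. Then
\begin{equation}\label{mu}
\omega(b)\omega(d)\le9\mu(b,d)^2/\Psi .
\end{equation}
To see this, let $i\le j$ be the two colors. If $i\le2$ and $j\le3$, then $\omega(b)\omega(d)\le1/(t_1t_2)$ and $\mu\ge t_3$. If $i\le2$ and $j\ge4$, then $\omega(b)\omega(d)\le1/(t_1t_3)$ and $\mu\ge t_2/2$. If $i\ge3$, then $\omega(b)\omega(d)\le1/t_3^2$ and $\mu\ge t_1/3$.

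Set $\eps=1/200$ and $\delta=1/400$. A pair is \emph{cheap} if $\sigma(b,d)\le\delta^2\mu(b,d)^2$. Note that $\mu(b,d)$ has order $N$.

\begin{lem}\label{exit}
Let $\{b,d\}$ be cheap, let $\mu=\mu(b,d)$, and let $l\in\{1,2,3\}$. Suppose that the walk of $(b,d)$ ends outside $\C$ and has a step in $\C$ with $q\ge(l+1)\Lambda$. Then some later step has $y_by_d\le2\delta^2\mu^2$, and all steps from the given one to this one lie in $\C$ and have $q\ge l\Lambda$.
\end{lem}

\begin{proof}
Before $q$ first drops below $l\Lambda$, the walk crosses the band $l\Lambda\le q\le(l+1)\Lambda$. The steps in this band are marginal, and their values $y_z$ add up to at least $\Lambda/2$. The sum of $y_by_dy_z/\Lambda$ over these steps is at most $\delta^2\mu^2$.
\end{proof}

\begin{lem}\label{good}
Let $\{b,d\}$ be a cheap edge, let $\mu=\mu(b,d)$, and let $l\in\{1,2\}$. Let $\tau_0$ be a step in the run of $(b,d)$ with $q\ge(l+1)\Lambda$. Then the run has a stretch starting at $\tau_0$, on which $q\ge l\Lambda$, with the following properties.
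\begin{enumerate}
\item At most $\delta\mu/2$ of its downward steps with color outside $\{c(b),c(d)\}$ fail to be good.
\item If $I\supseteq\{c(b),c(d)\}$ and $|I|\le3$, then at least $\xi_{\tau_0}[I]-26\delta\mu$ of its downward steps with color outside $I$ are good.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tau_2$ be the step given by Lemma~\ref{exit}. By \eqref{yy}, $|\xi_{\tau_2}[I]|\le3\delta\mu$. Let $\tau_1$ be the first step from $\tau_0$ on with $\min(y_b,y_d)\le2\delta\mu$; it is not later than $\tau_2$. The stretch runs from $\tau_0$ up to, but not including, $\tau_1$.

A downward step in the stretch is regular for $\{b,d\}$. Suppose that its vertex $z$ has a third color and the step is not good. Then it is not regular for one of the edges $bz$, $dz$, so it costs at least $\min(y_b,y_d)>2\delta\mu$. This proves (1).

For (2) it now suffices to show $\xi_{\tau_1}[I]\le25\delta\mu$. Suppose not, and say $y_b\le2\delta\mu$ at $\tau_1$. Consider the steps from $\tau_1$ to $\tau_2$ whose color is not $c(b)$. Each changes $y_b$ by one, and no other step changes $y_b$ or $\xi[I]$. Recall that $y_b$ stays positive. So, as long as at most $\delta\mu$ of these steps have been upward, we have $y_b\le3\delta\mu+O(1)$ and $\xi[I]\ge22\delta\mu-O(1)$. By \eqref{yy}, the step of $z$ satisfies
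\[
\xi[I]\le y_b+\sqrt2\,|\xi|\le4y_b+3y_z,
\]
so $y_z>2\delta\mu$. An upward step is not regular for the edge $bd$, and costs at least $y_z$. Hence the number of upward steps never exceeds $\delta\mu/2$. It follows that $\xi_{\tau_2}[I]\ge22\delta\mu-O(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
We describe a random procedure that must encounter a pair that is not cheap, and that stops when it does. To \emph{sample from the front} of a list of vertices means to take the shortest initial segment of weight at least $\eps$, and to choose one of its members with probability proportional to weight. That segment has weight $\eps+o(1)$. By \eqref{weight}, a list is long enough if it contains $t(I)/3$ vertices with colors outside $I$, for some $I$ with $|I|\le3$.

\emph{Stage 1.} Sample $v$ from the front of the ordered vertex set, and $u$ from the front of the reversed order. When the line turning about $u$ is vertical, the walk for $\{v,u\}$ is at a point $a-x$. Here $x\ge0$ counts the vertices up to $v$ and from $u$ on, so $\sum_k\omega_kx_k\le2\eps+o(1)$. We have $q(a)\ge Nt_1/8$ and $N-n_k\le Nt_1\omega_k$. Therefore
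\[
q(a-x)\ge q(a)-\tfrac12\sum_kx_k(N-n_k)\ge Nt_1\big(\tfrac18-\eps-o(1)\big).
\]
Also $X(a-x)>0$, so $a-x\in\C$.

Suppose that $\{v,u\}$ is cheap, and put $I=\{c(v),c(u)\}$. Follow the walk from $a-x$ toward an end outside $\C$, up to the step given by Lemma~\ref{exit} with $l=3$. These steps lie in the second phase. Initially $\xi[I]\ge(\frac12-8\eps-o(1))t(I)$, by \eqref{weight}. At the end $|\xi[I]|\le2\delta t(I)$, by \eqref{yy} if $|I|=2$, and because $y_u=y_v=\xi[I]$ if $|I|=1$. So at least $t(I)/3$ of these steps are downward with color outside $I$.

Sample $z$ from the front of the list of these downward steps whose color is not $c(u)$, now including those of color $c(v)$ if it differs. The triple $\tau=\{v,u,z\}$ is heavy with $q\ge3\Lambda$, and
\begin{equation}\label{deficit}
\sum_{k\ne c(u)}\omega_k(a-\xi_\tau)_k\le3\eps+o(1).
\end{equation}
All terms of this sum are nonnegative. Since $v$ is the first vertex of $\tau$, the triple lies in the run of one of the two arcs on the edge $uz$.

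\emph{Stage 2.} Suppose that $\{u,z\}$ is cheap, and now put $I=\{c(u),c(z)\}$. By \eqref{weight} and \eqref{deficit}, $\xi_\tau[I]\ge(\frac12-12\eps-o(1))t(I)$. Apply Lemma~\ref{good} with $\tau_0=\tau$ and $l=2$. The stretch has at least $t(I)/3$ good downward steps with color outside $I$. Sample $w$ from the front of their list.

The triple $\tau'=\{u,z,w\}$ is good, has $q\ge2\Lambda$, and has a set $I'$ of three distinct colors. The value of $\mu$ on each side of $\tau'$ is at most $t(I')$. By \eqref{weight}, \eqref{deficit} and Lemma~\ref{good}(1),
\[
\xi_{\tau'}[I']\ge\big(\tfrac12-16\eps-\delta\big)t(I').
\]

\emph{Stage 3.} Suppose that $\{u,w\}$ and $\{z,w\}$ are cheap as well. Apply Lemma~\ref{good} to all three sides of $\tau'$, with $\tau_0=\tau'$ and $l=1$. Each side forms good triples with at least
\[
\big(\tfrac12-16\eps-27\delta\big)t(I')>\tfrac13t(I')
\]
vertices whose colors lie outside $I'$. There are only $t(I')$ such vertices, and $t(I')>0$ because $r\ge4$. This contradicts \eqref{cyclic}.

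So the procedure always stops at one of the pairs $\{v,u\}$, $\{u,z\}$, $\{u,w\}$, $\{z,w\}$. Given the earlier choices, a sample equals a prescribed vertex $b$ with probability at most $\omega(b)/\eps$. Hence each of the four pairs equals a prescribed pair $\{b,d\}$ with probability at most $2\omega(b)\omega(d)/\eps^2$. By \eqref{mu},
\[
1\le\frac8{\eps^2}\sum_{\{b,d\}\text{ not cheap}}\omega(b)\omega(d)\le\frac{72}{\eps^2\delta^2\Psi}\sum_{\{b,d\}}\sigma(b,d)=\frac{216}{\eps^2\delta^2\Psi}\sum_\tau\sigma_\tau .
\]
Since $\eps^2\delta^2/1080>10^{-13}$, Lemma~\ref{shelling} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Parts (1) and (3) are immediate from the two theorems. If $r=3$ and $s=0$, counting the pairs of disjoint quadrilaterals gives $B=U=A$. In general, $A$ differs by $O(N^2)$ from the polynomial that represents it on even triples, and this polynomial must be $B$. Part (2) follows.
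\end{proof}

\section{Proof of Theorem \ref{balanced}}\label{sbal}

Write $G_n=\bigvee^r\overline{K_n}$. Delete a random vertex from each part of an optimal rectilinear drawing of $G_n$. A crossing survives with probability at most $(1-1/n)^4$. So $\rcrn(G_n)/n^4$ is nondecreasing, and it converges because it is bounded.

By the formula for $\CRN$ in \cite{G}, and by the definitions of $B$ and $\Psi$,
\[
\CRN(G_n)\sim\frac{r(r-1)(r^2+r-3)}{24}n^4,\qquad B\sim\frac{r^2(r-1)^2}{64}n^4,\qquad\Psi=(r-1)(r-2)(r-3)^2n^4 .
\]
Thus $B/\CRN(G_n)\to\zeta(r)$. For $r=2,3$, Theorems~\ref{upper} and \ref{lower} give $\rcrn(G_n)\sim B$. For $r\ge4$,
\[
\frac\Psi B\longrightarrow64\cdot\frac{r-2}{r-1}\cdot\Big(\frac{r-3}r\Big)^2\ge\frac83,
\]
and Theorem~\ref{lower} completes the proof.\qed

\appendix
\section{Line bundles on a surface}\label{app}

Here we prove Proposition~\ref{cone}. We attach a vector space to every set of vertices cut off by a line. The terms discarded in the proposition then add up, approximately, to the negative of an Euler characteristic, which we estimate.

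\subsection{Slices and squares}

Assume that no two lines through pairs of vertices are parallel. For a generic direction $\theta$, sorting the vertices $z$ by $\langle z,\theta\rangle$ gives a chain $\emptyset=H_0\subset H_1\subset\dots\subset H_N=V$. We call its members \emph{slices} and its consecutive inclusions \emph{arrows}. As $\theta$ makes a full turn, the chain changes once for each arc. At each change an \emph{old path} $H\to H+b\to H+b+d$ is replaced by a \emph{new path} $H\to H+d\to H+b+d$. We call these four slices a \emph{square}.

The directions in which a given set is a slice form a convex cone. So every arrow, and every slice other than $\emptyset$ and $V$, is created once and destroyed once. Put $\xi_H=\chi(H)-a$. The centers of the squares are the vectors $\xi(b,d)$.

For $\eta\in[N^{-1/2},2N^{-1/2}]$, consider the symmetric bilinear form of signature $(1,r-1)$ with
\[
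\xi\cdot\xi=2q+2\eta X^2=(1+2\eta)X^2-|\xi|^2 .
\]
A vector is \emph{future} or \emph{past} if $\xi\cdot\xi>0$ and $X>0$ or $X<0$, respectively. It is \emph{spacelike} if $\xi\cdot\xi<0$. We apply these words to a slice $H$ through $\xi_H$. The vectors $e_v$ and all vectors of $\C$ are future. A square is \emph{critical} unless its slices are all future, all past, or all spacelike. A slice is critical if it lies in a critical square. Being critical and being spacelike are both preserved by taking complements.

The center $\xi$ of a critical square satisfies $\xi\cdot\xi=O(|\xi|+1)$. For large $|\xi|$ this confines $\eta$ to an interval of length $O(1/|\xi|)$. Averaging over $\eta$, we can choose it so that $\xi_H\cdot\xi_H\ne0$ whenever $\xi_H\ne0$, and
\begin{equation}\label{critical}
\sum_{\text{critical squares}}(|\xi|+1)^2=O(N^{7/2}).
\end{equation}
Let $h(H)=\max(0,-\frac12\xi_H\cdot\xi_H)$. We shall prove
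\begin{equation}\label{Gamma}
\Gamma:=\sum_{\text{squares}}\big(h(H+d)-h(H)\big)\big(h(H+b+d)-h(H+d)\big)\ge-O(N^{7/2}).
\end{equation}

This implies Proposition~\ref{cone}. Indeed, $e_b\cdot\xi=y_b+O(N^{1/2})$. So the term of a spacelike square is $y_by_d+O(N^{3/2})$. For a future or past square the term is zero, and $y_by_d\ge-O(N^{3/2})$. For a critical square both the term and $y_by_d$ are $O((|\xi|+1)^2)$. No square with center in $\pm\C$ is spacelike. Summing $y_by_d$ over all arcs and dividing by two gives the proposition.

\subsection{The surface}

We use the following inequality of Xu \cite{Xu}. If a reduced irreducible complex plane curve of degree $\ell$ has multiplicities $\kappa_i$ at very general points, then $\ell^2\ge\sum_i\kappa_i^2-\kappa_j$ whenever $\kappa_j>0$. In particular, $\sum\kappa_i^2\le\ell^2+\ell$. Exact realization theorems related to the next lemma appear in \cite{HHMWW}.

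\begin{lem}\label{surface}
Let $T$ be a finite set of rational future vectors. There are a smooth rational projective surface $Y$ and a linear map $\mathbb Q^r\to\operatorname{Pic}(Y)\otimes\mathbb Q$ that takes $T$ to ample classes, such that the pulled-back intersection form is as close as we wish to the form above.
\end{lem}

\begin{proof}
The map $\xi\mapsto(t,p)=(\sqrt{1+2\eta}\,X,\xi)$ is an isometry into Minkowski space. Compose it with a Lorentz boost in the direction $(1,\dots,1)$, strong enough to make every coordinate $p_j$ positive on $T$. Approximate the composite by a rational map.

Blow up $rk^2$ very general points of $\mathbb P^2$. Let $\mathsf H$ be the class of a line and $\mathsf E_{ji}$, for $j\le r$ and $i\le k^2$, the exceptional curves. The map $(t,p)\mapsto t\mathsf H-\sum_{j,i}(p_j/k)\mathsf E_{ji}$ is an isometry. The image of a member of $T$ has positive square and meets every $\mathsf E_{ji}$ positively. By Xu's inequality, its product with the transform of an irreducible curve of degree $\ell$ is at least
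\[
t\ell-|p|\min\big(\sqrt{\ell^2+\ell},\ (\ell^2+\ell)/k\big).
\]
Since $t>|p|$, this is positive for all $\ell$ once $k$ is large. The Nakai--Moishezon criterion applies.
\end{proof}

Let $T$ contain all $e_v$, all future $\xi_H$, and, for each spacelike $\xi_H$, two future vectors whose products with $\xi_H$ have opposite signs. Take the approximation so close that the products of these vectors and the $\xi_H$ change by at most $1/N$, and nonzero products keep their signs. From now on, vectors stand for their classes on $Y$.

Let $m$ be a sufficiently divisible integer, large in terms of all previous choices. Implied constants do not depend on $m$, or on $Y$, unless stated otherwise. Choose smooth irreducible curves $C_v\in|me_v|$ that meet transversally and have no triple points. Their genera are $O(m^2)$. Put
\[
L=\mathcal O_Y(ma),\qquad L_H=L\Big(-\sum_{v\notin H}C_v\Big)\cong\mathcal O_Y(m\xi_H),\qquad M_H=H^1(Y,L_H).
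\]
Each arrow induces a linear map, and each square commutes. We need three facts.

\begin{enumerate}
\item[(F1)] \emph{$M_H=0$ unless $H$ is spacelike, $\dim M_H=m^2(h(H)+O(1/N))$, and $H^2(L_H)=0$ unless $H$ is past.}

For future and past slices use Serre vanishing and duality. If $\xi_H=0$, use rationality. For a spacelike slice, the two ample classes chosen above give $H^0(L_H)=H^2(L_H)=0$, and Riemann--Roch gives the dimension.

\item[(F2)] \emph{In a noncritical square, $M_H\to M_{H+b}\oplus M_{H+d}$ is injective.}

We may assume that the square is spacelike. The cokernel of $L_H\to L_{H+b}\oplus L_{H+d}$ is a subsheaf of $L_{H+b+d}$, so it has no sections.

\item[(F3)] \emph{For an arrow $\alpha:M_H\to M_{H+b}$, the kernel is a quotient of $H^0(C_b,L_{H+b})$ and the cokernel is a subspace of $H^1(C_b,L_{H+b})$.}

This is the long exact sequence. If both groups are nonzero, each has dimension at most the genus. So $\dim\ker\alpha\cdot\dim\coker\alpha=O(m^4)$.
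\end{enumerate}

\subsection{An Euler characteristic}

Consider the complex
\[
P^0=\bigoplus_{\text{slices}}\Hom(M_H,M_H)\xrightarrow{\partial^0}P^1=\bigoplus_{\text{arrows}}\Hom(M_H,M_{H+b})\xrightarrow{\partial^1}P^2=\bigoplus_{\text{squares}}\Hom(M_H,M_{H+b+d}).
\]
For an arrow $\alpha:H\to H'$ we set $(\partial^0F)_\alpha=F_{H'}\alpha-\alpha F_H$. For a square with new path $\alpha,\beta$ and old path $\alpha',\beta'$, the component of $\partial^1\phi$ is $\beta\phi_\alpha+\phi_\beta\alpha-\beta'\phi_{\alpha'}-\phi_{\beta'}\alpha'$. Each square creates one slice and two arrows. So (F1) gives
\begin{equation}\label{euler}
m^4\big(\Gamma+O(N^2)\big)=\dim P^1-\dim P^0-\dim P^2\ge-\dim\ker\partial^0-\dim\coker\partial^1 .
\end{equation}

We first reduce the cokernel to the kernel. An element of $(\coker\partial^1)^*$ assigns to each square a map $R:M_{H+b+d}\to M_H$. For either path $\alpha,\beta$ of the square, put $R_\alpha=R\beta$ and $R_\beta=\alpha R$. The defining condition is that, for every arrow $\alpha$, the squares that create and destroy $\alpha$ give the same map $R_\alpha$.

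For a slice $H\ne\emptyset,V$, consider $R_\alpha\alpha$ for an arrow $\alpha$ leaving $H$, and $\beta R_\beta$ for an arrow $\beta$ entering $H$. These agree when $H$ is created. Neither changes when its arrow is replaced, because squares commute. Call the common value $F_H$. Then $F\in\ker\partial^0$.

If $F=0$, each $R_\alpha$ is a map from $\coker\alpha$ to $\ker\alpha$. If all $R_\alpha$ vanish, then $R=0$ on noncritical squares by (F2). Critical slices have $h=O(|\xi|+1)$. So (F3) and \eqref{critical} give
\[
\dim\coker\partial^1\le\dim\ker\partial^0+O(N^{7/2})m^4 .
\]
By \eqref{euler}, the next lemma completes the proof of \eqref{Gamma}.

\subsection{Endomorphisms}

\begin{lem}
$\dim\ker\partial^0=O(N^{7/2})m^4$.
\end{lem}

\begin{proof}
Through each vertex $b$ choose a generic line whose open sides $H,H'$ satisfy $e_b\cdot\xi_{H+b}=O(1)$ and $e_b\cdot\xi_{H'+b}=O(1)$. Such a line is found by turning through $\pi$, since $\xi_{H+b}+\xi_{H'+b}=e_b$. By (F3), the two \emph{chosen arrows} $H\to H+b$ and $H'\to H'+b$ have kernels of dimension $O(m^2)$.

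Impose the following conditions on $F\in\ker\partial^0$. First, $F_H=0$ for each critical slice. Second, at the source of each chosen arrow, the image of $F$ lies in a fixed complement of the kernel of that arrow. These are $O(N^{7/2})m^4+O(N^3)m^4$ linear conditions. We show that they force $F=0$.

Let $W_H$ be the image of $F_H$. Arrows map these spaces to each other, and the chosen arrows are injective on them. We have $W_H=0$ unless $H$ is spacelike and noncritical. Hence $W_H\to W_{H+b}\oplus W_{H+d}$ is injective in \emph{every} square. A \emph{section} over a family of slices is a choice of $x(H)\in W_H$ compatible with the arrows.

\medskip
\emph{Step 1: sections attached to nodes.} A \emph{node} is a point of some $C_b\cap C_d$. There is an exact sequence
\[
0\to L_H/L_\emptyset\to\bigoplus_{v\in H}L|_{C_v}\to\bigoplus_\nu L|_\nu\to0,
\]
where $\nu$ ranges over the nodes on $\bigcup_{v\in H}C_v$. The last map is the difference of the values on the two branches, a missing branch counting as zero. Since $a\cdot e_v>e_v\cdot e_v$, we have $H^1(C_v,L)=0$. So $\widehat M_H=H^1(L_H/L_\emptyset)$ is spanned by classes $[\nu]$ of fixed basis vectors of the lines $L|_\nu$. These satisfy
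\begin{equation}\label{relation}
\sum_{\nu\in C_v}\pm u(\nu)[\nu]=0\qquad\text{for }v\in H,\ u\in H^0(C_v,L).
\end{equation}
We also have an exact sequence $0\to M_H\to\widehat M_H\to H^2(L_\emptyset)\to H^2(L_H)$.

We extend $F$ to maps $\widehat F_H:\widehat M_H\to W_H$ that commute with the arrows. In a given chain, the past slices form an initial segment; on them put $\widehat F=0$. Let $H_j$ be the next slice, which is critical. For $k\ge j$, (F1) shows that $\widehat M_{H_k}$ is the sum of $M_{H_k}$ and the image of $\widehat M_{H_j}$. These two subspaces intersect in the image of $M_{H_j}$, where $F$ vanishes. Let $\widehat F$ be $F$ on the first subspace and $0$ on the second.

When the chain changes at a square, the maps on the unchanged slices stay the same. This is clear unless the bottom of the square is past and its top is not. In that case $F$ vanishes on the square. From the top onward, $\widehat F$ is then the unique extension of $F$ that kills the image of $\widehat M_{H+b+d}$, whichever path is used. So $\widehat F$ is well defined.

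For $\nu\in C_b\cap C_d$, the formula $x_\nu(H)=\widehat F_H[\nu]$ defines a section over the slices that contain $b$ or $d$. It suffices to prove that every $x_\nu$ is zero.

\medskip
\emph{Step 2: sections determine polygons.} Let $x$ be a section over the slices containing a vertex $v$. We claim that there is a polygon $K\ni v$, possibly a segment or a point, with corners in $V$ and the following property. If a generic half-plane contains $v$, then $x$ vanishes on its slice if and only if the half-plane contains $K$.

In the chain of $\theta$, take the first slice that contains $v$ and on which $x$ vanishes. It exists because $W_V=0$. Let $w(\theta)$ be its last vertex, and put $f(\theta)=\langle w(\theta),\theta\rangle$. The vertex $w(\theta)$ can change only at a square, and only between its two vertices. Let the old path add $b$ first. A change from $b$ to $d$ would mean that $v\in H$, that $x(H)\ne0$, and that $x(H+b)=x(H+d)=0$. Injectivity rules this out. At a change from $d$ to $b$, the function $f$ is locally the maximum of two linear functions. So the homogeneous function $f$ is locally convex away from the origin, and hence convex. It is the support function of the required polygon.

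\medskip
\emph{Step 3: nonzero sections.} Suppose that $x_\nu\ne0$, where $\nu\in C_b\cap C_d$. Let $K_b$ and $K_d$ be the polygons given by Step 2 for $v=b$ and $v=d$. Considering half-planes that contain both vertices, we get
\[
\conv(K_b\cup\{d\})=\conv(K_d\cup\{b\}).
\]
The polygon $K_d$ is not the segment $bd$. Otherwise, take the chosen arrow $H\to H+b$ with $d\in H$; it would kill $x_\nu(H)\ne0$. Likewise $K_b$ is not that segment. We cannot have both $K_b=\{b\}$ and $K_d=\{d\}$, since $x_\nu\ne0$. So the common hull has a corner $w\ne b,d$, and $w$ lies in both $K_b$ and $K_d$. This has two consequences.
\begin{enumerate}
\item[(i)] Each of $b,d$ lies in some slice on which $x_\nu\ne0$. For this, separate it from $w$.
\item[(ii)] If a slice separates $b$ from $d$, then $x_\nu$ is nonzero on it or on its complement, since one of the two misses $w$. So the slice is spacelike and noncritical.
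\end{enumerate}

\medskip
\emph{Step 4: a contradiction.} Join $b$ to $d$ if $x_\nu\ne0$ for some $\nu\in C_b\cap C_d$. Suppose that this graph has a component $Z$ with at least two vertices, and put $k=\chi(Z)$.

For $v\in Z$, take a slice $H\ni v$ as in (i) and apply $\widehat F_H$ to \eqref{relation}. If $C_v$ has genus $g$, then any $\deg L|_{C_v}-2g+1$ points impose independent conditions on $H^0(C_v,L)$. So $x_\nu\ne0$ for at least
\[
\deg L|_{C_v}-2g+2=m^2\,e_v\cdot(a-e_v)-m\,e_v\cdot K_Y
\]
nodes on $C_v$, where $K_Y$ is the canonical class. All these nodes lie on other curves indexed by $Z$, so their number is at most $m^2\,e_v\cdot(k-e_v)$. There are only finitely many possible pairs $(Z,v)$ and $m$ is large, so $e_v\cdot k\ge e_v\cdot a$. Summing over $Z$ gives $k\cdot k\ge a\cdot k$. By the Hodge index theorem,
\[
(a\cdot k)^2\ge(a\cdot a)(k\cdot k)\ge(a\cdot a)(a\cdot k),\qquad\text{so}\qquad a\cdot k\ge a\cdot a .
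\]

In any one chain, let $H^-$ be the last slice disjoint from $Z$ and $H^+$ the first slice containing $Z$. The slices just after $H^-$ and just before $H^+$ both separate the connected set $Z$. By (ii) they are spacelike and noncritical, so $H^-$ and $H^+$ are spacelike too. Put $u=\chi(H^-)$ and $u'=\chi(V\setminus H^+)$. Then $\xi_{H^-}=u-a$ and $\xi_{H^+}=a-u'$. The classes $u$, $u'$ and $2a-u-u'-k$ are ample or zero. Therefore
\[
0>\xi_{H^-}\cdot\xi_{H^-}+\xi_{H^+}\cdot\xi_{H^+}\ge2\,a\cdot a-2\,a\cdot(u+u')\ge2(a\cdot k-a\cdot a)\ge0 .
\]
This contradiction shows that every $x_\nu$ is zero. Hence $F=0$.
\end{proof}

\end{document}
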